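\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\DTL}{\mathbf{DTL}}
\newcommand{\ew}{\langle\,\rangle}
\newcommand{\peq}{\preccurlyeq}

\begin{document}

\title{Dynamic Topological Completeness for $\R^2$\\ via the Sierpi\'nski Carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic topological logic ($\DTL$) describes a continuous self-map of a topological space by means of an interior modality and the temporal modalities `next' and `henceforth'. Fern\'andez-Duque proved that every formula satisfiable in a locally finite Kripke frame is satisfiable in $\R^2$. His proof builds the map on the plane by successive deformations, while refining infinitely many trees of balls and segments.

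We give a short, self-contained proof of this theorem. The holes of the Sierpi\'nski carpet assign an address to each point of the open unit square, and a single contraction produces a continuous map which acts on addresses letter by letter. The Kripke frame enters only through a recursive labeling of the addresses. As a result, one fixed map on the plane serves for all frames and all formulas.
\end{abstract}

\section{Introduction}

The modal logic $\mathbf{S4}$ can be read as a logic of space, with formulas denoting subsets of a topological space and $\Box$ denoting interior. By a theorem of McKinsey and Tarski \cite{mt}, each Euclidean space of positive dimension suffices to refute all of its non-theorems.

Dynamic topological logic \cite{adn,km} adds the modalities $\bigcirc$ (`next') and $\ast$ (`henceforth'). A {\em dynamic topological model} $\langle X,f,V\rangle$ consists of a space $X$, a continuous map $f:X\to X$ and a set $V(p)\subseteq X$ for each variable $p$. The valuation extends to all formulas by the Boolean operations and
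\[
V(\Box\psi)=V(\psi)^\circ,\qquad V(\bigcirc\psi)=f^{-1}V(\psi),\qquad V(\ast\psi)=\bigcap_{n\geq0}f^{-n}V(\psi).
\]
A formula $\varphi$ is {\em satisfied} at $x$ if $x\in V(\varphi)$.

A {\em Kripke frame} is a set $W$ with a preorder $\peq$. It carries the topology whose open sets are the upward closed sets. We call $v$ a {\em successor} of $w$ if $w\peq v$, and the frame is {\em locally finite} if no world has infinitely many successors. A {\em dynamic} Kripke frame has in addition a monotone (equivalently, continuous) map $g:W\to W$.

Two fragments are known to be complete for such frames. They are $\DTL^\bigcirc$, which omits $\ast$, and the larger $\DTL_1$, which forbids $\ast$ under $\Box$.

\begin{theorem}[\cite{adn,kkwz}; see also {\cite[Theorem 1]{fd}}]\label{known}
Every satisfiable formula of $\DTL^\bigcirc$ is satisfied in a finite dynamic Kripke frame, and every satisfiable formula of $\DTL_1$ is satisfied in a locally finite one.
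\end{theorem}

Already $\DTL^\bigcirc$ is incomplete for the real line \cite{km,slav2}. Slavnov \cite{slav} obtained completeness by letting the dimension of the space depend on the formula. Fern\'andez-Duque \cite{fd} then showed that dimension two is enough: every $\DTL$ formula satisfiable in a locally finite Kripke frame is satisfiable in $\R^2$. Our purpose is to give a simpler proof of that theorem. Theorem \ref{known} is needed only for its corollaries.

We keep the overall plan of \cite{fd}, which builds on \cite{slav}. Each moment of time has its own region of the plane, containing nested open sets labeled by worlds. Each region is sent onto a tree of segments in the next one, whose branches enter the nested sets at boundary points. Most of the work in \cite{fd} goes into constructing the sets, the segments, the labels and the map together. A refinement at one moment forces changes at all later ones, and these must be controlled so that the structure survives in the limit.

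Here the geometry is fixed once, before any frame is given. The nested sets are the holes of the Sierpi\'nski carpet, each filled with a copy of the whole picture. The carpet contains a segment which touches holes at a dense set of points. A series of Cantor functions maps the square into this segment, collapsing distinct holes to distinct points of contact. Repeating this inside every hole amounts to solving one fixed point equation. No refinements or deformations are needed, and the frame does not have to be modified to make limits commute with $g$.

Several ingredients have earlier sources. Labeling the gaps of a Cantor set recursively is a familiar way to prove completeness of $\mathbf{S4}$ \cite{bg}. Lando and Sarenac \cite{ls} use fractals and trees with limits for the same purpose, and the labeling of infinite branches by limits is attributed in \cite{fd} to Mints. Section \ref{carpet} is a version of these static arguments. The segment of slope $1/2$ in the carpet is also known; see \cite{dt,cn}.

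Section \ref{bisim} recalls how truth is transferred between models. Section \ref{carpet} introduces addresses and obtains open maps from their labelings, and Section \ref{frames} constructs labelings from a dynamic frame. Section \ref{map} defines the map on the square. Section \ref{complete} proves the main theorem. Appendix \ref{analysis} lists the elementary analysis that we use.

\section{Topological bisimulation}\label{bisim}

The following transfer principle is standard \cite{km,slav,fd}.

\begin{theorem}\label{transfer}
Let $\langle X,f,V\rangle$ and $\langle Y,g,V'\rangle$ be dynamic topological models, and let $Z\subseteq X$ be open with $f(Z)\subseteq Z$. Suppose that $\omega:Z\to Y$ is continuous and open, that $\omega f=g\omega$ on $Z$, and that
\[
V(\varphi)\cap Z=\omega^{-1}V'(\varphi)
\]
whenever $\varphi$ is a variable. Then this equality holds for every formula $\varphi$.
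\end{theorem}

\begin{proof}
We use induction on $\varphi$, the Boolean cases being immediate. For $\Box$, we have $A^\circ\cap Z=(A\cap Z)^\circ$ because $Z$ is open, and $(\omega^{-1}B)^\circ=\omega^{-1}(B^\circ)$ because $\omega$ is continuous and open. For $\bigcirc$ and $\ast$, every $x\in Z$ satisfies $f^n(x)\in Z$ and $\omega(f^n(x))=g^n(\omega(x))$ for all $n$.
\end{proof}

\section{The Sierpi\'nski carpet and open maps}\label{carpet}

Let $Q=[0,1]^2$. A {\em cell of level $k\geq0$} is one of the $9^k$ open squares of side $3^{-k}$ in the regular subdivision of $Q$. Any two cells are nested or disjoint. The {\em middle} of a cell $S$ of level $k$ is the cell $m(S)$ of level $k+1$ with the same center.

\begin{definition}[holes]
A {\em hole} is a cell of the form $m(S)$ which is maximal under inclusion among cells of this form. The {\em carpet} $C$ is the set of points of $Q^\circ$ which lie in no hole.
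\end{definition}

Holes are pairwise disjoint, their closures lie in $Q^\circ$, and there are finitely many of each level. If a cell $S$ is contained in no hole, then $m(S)$ is a hole, since any cell properly containing $m(S)$ contains $S$.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=4.5]
\draw (0,0) rectangle (1,1);
\foreach \n/\m in {1/0,3/2,9/8}{
 \foreach \i in {0,...,\m}{
  \foreach \j in {0,...,\m}{
   \fill[gray!45] ({(3*\i+1)/(3*\n)},{(3*\j+1)/(3*\n)})
     rectangle ({(3*\i+2)/(3*\n)},{(3*\j+2)/(3*\n)});}}}
\draw[thick] (0,0)--(1,0.5);
\end{tikzpicture}
\end{center}
\caption{The holes of the first three levels and the segment of points $(2t,t)$.}
\end{figure}

\begin{lemma}\label{near}
If $z\in C$ and $U$ is a neighborhood of $z$, then $U$ contains a hole of every sufficiently large level.
\end{lemma}

\begin{proof}
For each $k$, the point $z$ lies in the closure of a cell $S$ of level $k$ which is contained in no hole. For $k=0$ take $S=Q^\circ$. Given $S$, we have $z\notin m(S)$, so $z$ lies in the closure of one of the other eight cells of level $k+1$ in $S$, and none of these is contained in a hole.

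For large $k$ we have $S\subseteq U$, and $m(S)$ is a hole of level $k+1$.
\end{proof}

For each hole $H$, fix a similarity $s_H$ of the plane which maps $Q$ onto $\overline H$ and sends the origin to the {\em lower right} corner of $H$. Its ratio is at most $1/3$.

A {\em word} is a finite or infinite sequence of holes. The empty word is $\ew$, and every word counts as a prefix of itself. For a finite word $u=H_1\dots H_k$ put $s_u=s_{H_1}\circ\dots\circ s_{H_k}$. Then $s_u(Q^\circ)$ is an open square of side at most $3^{-k}$.

\begin{definition}[address]
The {\em address} $\alpha(x)$ of $x\in Q^\circ$ is the word obtained as follows. If $x\in C$, stop. Otherwise record the hole $H$ containing $x$, and repeat with the point $s_H^{-1}(x)\in Q^\circ$.
\end{definition}

By induction on the length of the finite word $u$,
\begin{equation}\label{addr}
u\text{ is a prefix of }\alpha(x)\iff x\in s_u(Q^\circ),\qquad\quad
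u=\alpha(x)\iff x\in s_u(C).
\end{equation}

\begin{definition}[labeling]
A {\em labeling} in a Kripke frame $\langle W,\peq\rangle$ is a function $\ell$ from words to $W$ such that:
\begin{description}
\item[(lab1)] if $u$ is a prefix of $a$, then $\ell(u)\peq\ell(a)$;
\item[(lab2)] every word $a$ has a finite prefix $u$ with $\ell(u)=\ell(a)$;
\item[(lab3)] if $u$ is finite and $\ell(u)\peq v$, there are infinitely many $k$ such that $\ell(uH)=v$ for all holes $H$ of level $k$.
\end{description}
\end{definition}

\begin{lemma}\label{open}
If $\ell$ is a labeling, then $\ell\alpha:Q^\circ\to W$ is continuous and open.
\end{lemma}

\begin{proof}
Let $x\in Q^\circ$ and $a=\alpha(x)$. Take $u$ as in {\bf(lab2)}. By \eqref{addr} and {\bf(lab1)}, $s_u(Q^\circ)$ is a neighborhood of $x$ which $\ell\alpha$ maps into the successors of $\ell(u)=\ell(a)$. This proves continuity.

For openness, let $U\subseteq Q^\circ$ be an open set containing $x$ and let $\ell(a)\peq v$. We must show that $\ell\alpha$ takes the value $v$ on $U$. There is a finite prefix $u$ of $a$ such that $s_u^{-1}(U)$ meets $C$: if $a$ is finite take $u=a$, and otherwise take $u$ so long that $s_u(Q^\circ)\subseteq U$. Since $\ell(u)\peq\ell(a)\peq v$, Lemma \ref{near} and {\bf(lab3)} give a hole $H\subseteq s_u^{-1}(U)$ with $\ell(uH)=v$. The nonempty set $s_{uH}(C)$ lies in $U$, and its points have address $uH$.
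\end{proof}

\section{Dynamic Kripke frames}\label{frames}

Any injection $\sigma$ from holes to holes extends, letter by letter, to an injection on words, which we also call $\sigma$. The next lemma lets $\sigma$ play the role of $g$. Holes of even level carry the labels dictated by the previous moment, while holes of odd level remain free to provide all successors.

\begin{lemma}\label{labels}
Let $\sigma$ be an injection from holes to holes of even level. Let $\langle W,\peq,g\rangle$ be a locally finite dynamic Kripke frame and $w_0\in W$. Then there are labelings $\ell_0,\ell_1,\dots$ with
\[
\ell_0(\ew)=w_0\qquad\text{and}\qquad \ell_{n+1}\sigma=g\ell_n\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
For each $w\in W$, fix a sequence $e_w(1),e_w(2),\dots$ of successors of $w$ in which every successor occurs at infinitely many odd indices. We define $\ell_n$ by recursion on $n$.

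Call a word {\em inherited} if $n>0$ and it has the form $\sigma(b)$. In that case put
\[
\ell_n(\sigma(b))=g(\ell_{n-1}(b)).
\]
The prefixes of $\sigma(b)$ are the images of the prefixes of $b$, and $g$ is monotone. Hence {\bf(lab1)} and {\bf(lab2)} hold whenever $a$ is inherited.

The empty word is inherited unless $n=0$, and we put $\ell_0(\ew)=w_0$. For the remaining finite words, proceed by recursion on length and put
\[
\ell_n(uH)=e_{\ell_n(u)}(k),\qquad\text{where $k$ is the level of $H$.}
\]
Then {\bf(lab1)} holds for all finite words. A word ending in a hole of odd level is never inherited, so {\bf(lab3)} holds too.

Finally, let $a$ be infinite and not inherited. The labels of its finite prefixes form a $\peq$-increasing sequence of successors of $\ell_n(\ew)$. By local finiteness some world occurs infinitely often, so some term is a successor of all the terms. Let $\ell_n(a)$ be the first such term. This gives {\bf(lab1)} and {\bf(lab2)} for $a$.
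\end{proof}

\section{A self-similar map on the square}\label{map}

It remains to realize one such injection $\sigma$ by a continuous map. No Kripke frame appears in this section. Let $D$ be the set of those $t\in(0,\frac12)$ for which $(2t,t)$ is the lower right corner of a hole of even level.

\begin{lemma}\label{segment}
We have $(2t,t)\in C$ for all $t\in(0,\frac12)$, and $D$ is dense in $(0,\frac12)$.
\end{lemma}

\begin{proof}
If $(x,y)$ lies in a hole of level $k+1$, the fractional parts of $3^kx$ and $3^ky$ both lie in $(\frac13,\frac23)$. But doubling modulo $1$ maps this interval into its complement. So $(2t,t)$ lies in no hole.

Now let $t=(3j+1)/3^{k+1}\in(0,\frac12)$ with $j$ an integer and $k$ odd. Such numbers are dense in $(0,\frac12)$. Let $S$ be the cell of level $k$ with lower left corner $(2j/3^k,j/3^k)$. Then $(2t,t)$ is the lower right corner of $m(S)$, and in particular belongs to $S$. Thus $S$ is contained in no hole, so $m(S)$ is a hole of the even level $k+1$.
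\end{proof}

\begin{lemma}\label{height}
There is a continuous function $\lambda:Q\to[0,\frac12)$ which vanishes exactly on $\partial Q$, is constant on each hole, and takes pairwise distinct values, all in $D$, on distinct holes.
\end{lemma}

\begin{proof}
Let $\kappa$ be the Cantor function. Define $\beta:\R\to[0,\frac14]$ to be $\kappa(1-\kappa)$ on $[0,1]$ and $0$ elsewhere. It is continuous, positive exactly on $(0,1)$, and constant on every interval
\begin{equation}\label{third}
\left(\frac{3j+1}{3^r},\frac{3j+2}{3^r}\right)\qquad(j\in\mathbb Z,\ r\geq1).
\end{equation}

List the holes as $H_1,H_2,\dots$ in order of nondecreasing level. Write $H_i=m(S_i)$, where $S_i$ has level $k_i$ and lower left corner $3^{-k_i}(p_i,q_i)$, and put
\[
\beta_i(x,y)=\beta(3^{k_i}x-p_i)\,\beta(3^{k_i}y-q_i).
\]
This function is positive exactly on $S_i$. It is constant on each hole $H_j$, as we check in two cases.
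\begin{itemize}
\item Let $j\geq i$. As $(x,y)$ ranges over $H_j$, each of the two arguments of $\beta$ ranges over an interval \eqref{third} with $r=k_j-k_i+1$.
\item Let $j<i$. Then $H_j$ has level at most $k_i+1$. If it met $S_i$, it would either contain $S_i$ or equal $m(S_i)$, and so would meet $H_i$. Therefore $\beta_i=0$ on $H_j$.
\end{itemize}
Write $\beta_i(H_j)$ for the constant value.

Choose $\varepsilon_j\in(0,2^{-j})$ successively so that
\[
t_j=\sum_{i\leq j}\varepsilon_i\,\beta_i(H_j)\ \in\ D\setminus\{t_1,\dots,t_{j-1}\}.
\]
This is possible by Lemma \ref{segment}: since $\beta_j(H_j)>0$, the sum ranges over a nonempty open subinterval of $(0,\frac12)$ as $\varepsilon_j$ varies.

The series $\lambda=\sum_i\varepsilon_i\beta_i$ converges uniformly and is bounded by $\frac1{16}$. It vanishes on $\partial Q$, and it is positive on $Q^\circ=S_1$. On $H_j$ the terms with $i>j$ vanish, so there $\lambda=t_j$.
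\end{proof}

\begin{theorem}\label{square}
There are an injection $\sigma$ from holes to holes of even level and a continuous map $F:Q\to Q$ such that $F=0$ on $\partial Q$, $F(Q^\circ)\subseteq Q^\circ$, and
\[
\alpha(F(x))=\sigma(\alpha(x))\qquad\text{for all }x\in Q^\circ.
\]
\end{theorem}

\begin{proof}
Put $h=(2\lambda,\lambda)$, with $\lambda$ as in Lemma \ref{height}. For each hole $H$, choose a hole $\sigma(H)$ of even level whose lower right corner is the value of $h$ on $H$. These values are distinct, so $\sigma$ is injective. By Lemma \ref{segment} and the continuity of $h$,
\[
h=0\text{ on }\partial Q,\qquad h(Q^\circ)\subseteq C,\qquad h=s_{\sigma(H)}(0)\text{ on }\overline H.
\]

Let $\mathcal F$ be the complete metric space of continuous maps $G:Q\to Q$ which vanish on $\partial Q$, with the uniform metric. For $G\in\mathcal F$ define $TG:Q\to Q$ by
\[
TG(x)=
\begin{cases}
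s_{\sigma(H)}\,G\,s_H^{-1}(x)&\text{if $x$ lies in the hole $H$,}\\
h(x)&\text{if $x$ lies in no hole.}
\end{cases}
\]

We check that $TG\in\mathcal F$. Clearly $TG=0$ on $\partial Q$. Let $d_H$ equal $TG-h$ on $H$ and $0$ elsewhere. On $\overline H$ we have
\[
d_H=s_{\sigma(H)}\,G\,s_H^{-1}-s_{\sigma(H)}(0),
\]
because the right side vanishes on $\partial H$. Thus $d_H$ is continuous and $\|d_H\|_\infty\leq\operatorname{diam}\sigma(H)$. Since $\sigma$ is injective, only finitely many of these diameters exceed any given positive number. At each point at most one $d_H$ is nonzero, so the series $TG=h+\sum_Hd_H$ converges uniformly, and $TG$ is continuous.

Every $s_{\sigma(H)}$ has ratio at most $\frac13$, so $\|TG-TG'\|_\infty\leq\frac13\|G-G'\|_\infty$. Let $F\in\mathcal F$ be the fixed point of $T$. Then
\[
F=h\text{ on }C\qquad\text{and}\qquad Fs_H=s_{\sigma(H)}F\text{ on }Q^\circ.
\]
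The first equation gives $F(C)\subseteq C$, and the second gives $F(H)\subseteq\overline{\sigma(H)}\subseteq Q^\circ$. Hence $F(Q^\circ)\subseteq Q^\circ$. Iterating the second equation, we get $Fs_u=s_{\sigma(u)}F$ on $Q^\circ$ for every finite word $u$, whence
\[
F(s_u(C))\subseteq s_{\sigma(u)}(C)\qquad\text{and}\qquad F(s_u(Q^\circ))\subseteq s_{\sigma(u)}(Q^\circ).
\]
By \eqref{addr}, the first inclusion proves $\alpha(F(x))=\sigma(\alpha(x))$ when $\alpha(x)$ is finite. The second, applied to every finite prefix, proves it when $\alpha(x)$ is infinite.
\end{proof}

\section{Completeness results for $\R^2$}\label{complete}

We now place one copy of the square at each moment of time.

\begin{theorem}\label{main}
Every $\DTL$ formula satisfiable in a locally finite dynamic Kripke frame is satisfiable in $\R^2$.

More precisely, there are a continuous map $f:\R^2\to\R^2$ and a point $x_0$ with the following property. For every model $\langle W,\peq,g,V'\rangle$ on a locally finite dynamic Kripke frame and every $w_0\in W$, there is a valuation $V$ such that $x_0$ satisfies in $\langle\R^2,f,V\rangle$ exactly the formulas that $w_0$ satisfies.
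\end{theorem}

\begin{proof}
Take $\sigma$ and $F$ from Theorem \ref{square}, and extend $F$ continuously by $0$ outside $Q$. For $n\geq0$ let $c_n=(2n,0)$. Fix a continuous $\eta:\R\to\R$ which equals $2n+2$ on each interval $[2n,2n+1]$, $n\geq 0$, and define
\[
f(x,y)=(\eta(x),0)+\sum_{n\geq0}F\big((x,y)-c_n\big).
\]
The sum is locally finite, so $f$ is continuous. For $z\in Q$ we have
\[
f(z+c_n)=F(z)+c_{n+1}.
\]
Hence the open set $Z=\bigcup_{n\geq0}(Q^\circ+c_n)$ satisfies $f(Z)\subseteq Z$. Fix any $x_0\in C$.

Given the Kripke model and $w_0$, take the labelings $\ell_n$ of Lemma \ref{labels} and define $\omega:Z\to W$ by
\[
\omega(z+c_n)=\ell_n(\alpha(z))\qquad(z\in Q^\circ).
\]
By Lemma \ref{open}, $\omega$ is continuous and open on each of the disjoint open squares that make up $Z$, and therefore on $Z$. Moreover,
\[
\omega(f(z+c_n))=\ell_{n+1}(\alpha(F(z)))=\ell_{n+1}(\sigma(\alpha(z)))=g(\ell_n(\alpha(z)))=g(\omega(z+c_n)).
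\]
Finally, $\omega(x_0)=\ell_0(\ew)=w_0$. Put $V(p)=\omega^{-1}V'(p)$ and apply Theorem \ref{transfer}.
\end{proof}

\begin{corollary}
Let $d\geq2$. Any fragment of $\DTL$ which is complete for locally finite Kripke frames is complete for $\R^d$, even with the map held fixed. This applies to $\DTL^\bigcirc$ and $\DTL_1$.
\end{corollary}

\begin{proof}
For $d=2$, apply Theorem \ref{main} to the negation of a non-valid formula. For $d>2$, use the map $f\times\mathrm{id}$ on $\R^2\times\R^{d-2}$ and apply Theorem \ref{transfer} to the projection onto $\R^2$. The last claim follows from Theorem \ref{known}.
\end{proof}

Local finiteness was used only in Lemma \ref{labels}, to list the successors of a world and to find a greatest term in an increasing sequence. So Theorem \ref{main} also holds for frames in which each world has countably many successors and there is no infinite strictly ascending chain. It does not extend to arbitrary topological models, since full $\DTL$ is incomplete for $\R^2$ \cite[Section 7]{fd}.

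\appendix
\section{Notions from analysis}\label{analysis}

The Cantor function $\kappa:[0,1]\to[0,1]$ is continuous, nondecreasing, and constant on every interval disjoint from the ternary Cantor set. This includes each interval \eqref{third} contained in $[0,1]$, whose points have $r$th ternary digit $1$. It satisfies $\kappa(3^{-k})=2^{-k}$ and $\kappa(1-3^{-k})=1-2^{-k}$ for $k\geq0$. Hence $\kappa(0)=0$, $\kappa(1)=1$, and $0<\kappa<1$ on $(0,1)$.

We write $\|G\|_\infty$ for the supremum of the Euclidean norm of $G$ over $Q$. Uniform limits of continuous functions are continuous, so the space $\mathcal F$ in Theorem \ref{square} is complete. It is nonempty because it contains the zero map. Banach's fixed point theorem states that a self-map of a nonempty complete metric space with Lipschitz constant less than $1$ has a unique fixed point.

\end{document}
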